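\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,bbm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conclusion}[theorem]{Conclusion}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\one}{\mathbbm 1}
\newcommand{\Ar}{\mathcal A}
\newcommand{\PP}{\mathcal P}
\newcommand{\GG}{\mathcal G}
\newcommand{\LL}{\mathcal L}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dist}{dist}
\title{Sharp asymptotics for commutators of spectral projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how fast the norm of the commutator of the positive spectral projections of two spin operators approaches $\frac12$. In dimension $n$ the deficit is asymptotic to $\pi^4/(16\log^2n)$ if $4\mid n$, and to $\pi^4/(64\log^2n)$ if $n$ is odd. We also prove Shabtai's conjecture on the dependence on $n$ modulo $4$. These results follow from a Bohr--Sommerfeld rule for the principal angles attached to any two crossing spherical caps. On an arbitrary quantized closed symplectic manifold, we show that one boundary point with nonzero Poisson bracket forces the norm to be $\frac12-O(\log^{-2}\hbar)$. This order is optimal.
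\end{abstract}

\tableofcontents

\section{Introduction}
Let $J_x,J_y,J_z$ be the spin operators on the irreducible unitary representation of $SU(2)$ of dimension $n$, so that $[J_x,J_y]=iJ_z$ and cyclically. Shabtai \cite{S1} proved that the operator norm of
\[ C_n=\left[\one_{(0,\infty)}(J_x),\one_{(0,\infty)}(J_z)\right] \]
tends to $\frac12$, the largest value possible for two orthogonal projections. By a theorem of Polterovich, recorded there, it equals $\frac12$ when $n\equiv2\pmod4$. The rate in the other cases was left open.

Put $d_n=\frac12,\frac14,0,\frac14$ for $n\equiv0,1,2,3\pmod 4$ respectively. We write $\gamma$ for Euler's constant, and $\arg\Gamma(\frac12+it)$ for the continuous branch that vanishes at $t=0$. Our main result is the following.

\begin{theorem}\label{main}
For large $n$, let $\tau(n)$ be the solution in $[0,1]$ of
\[ \tau\log(2n)-\arg\Gamma\left(\tfrac12+i\tau\right)=\pi d_n. \]
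Then
\[ \|C_n\|=\frac1{2\cosh\pi\tau(n)}+O\left(\frac1{n\log n}\right). \]
In particular,
\[ \frac12-\|C_n\|=\frac{\pi^4d_n^2}{4\log^2(8e^\gamma n)}+O\left(\frac1{\log^4n}\right). \]
\end{theorem}

Conjecture 1.3 of \cite{S1} asserts that the ratios below tend to zero.

\begin{conclusion}\label{mod4}
For $p=0,1,3$,
\[ \frac{\|C_{4n+3}\|-\|C_{4n+1}\|}{\|C_{4n+3}\|-\|C_{4n}\|}=O\left(\frac{\log n}n\right),\qquad
\frac{\|C_{4n+3}\|-\|C_{4n+1}\|}{\frac12-\|C_{4n+p}\|}=O\left(\frac{\log n}n\right). \]
\end{conclusion}

We extend Theorem \ref{main} to arbitrary axes and thresholds (Theorem \ref{caps}). We also prove the general conjecture of \cite[Section 7]{S1}, in every dimension and with a rate of optimal order (Theorem \ref{general}).

\subsection{Earlier results}
In \cite{S2} the limit theorem was extended to all polynomials in the two projections, and for certain pairs it was shown that only $O(\log n)$ principal angles stay away from $0$ and $\frac\pi2$. The closest work is \cite[Theorem 2.11, Corollary 2.14]{S3}. On a closed K\"ahler manifold it proves that the principal angles become dense, and hence that the norm tends to $\frac12$. There one operator is a linear combination of the members of a quantum integrable system, its classical flow is periodic on a Liouville torus, and the other level set meets this torus transversally. On surfaces this covers regular level curves, one of which is connected. These limit theorems give no rate.

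A rule of the type of Theorem \ref{caps} was derived formally by Slepian \cite{Sl} for the prolate spheroidal eigenvalues. Landau and Widom \cite{LW} proved the corresponding counting law, and Deift, Its and Krasovsky \cite{DIK} studied the individual eigenvalues of Toeplitz matrices with a two-valued symbol. Our spin problem also describes the entanglement spectrum of the Krawtchouk chain. A commuting tridiagonal matrix is known for that chain \cite{CNV}, and its relation to the entanglement spectrum has been studied by conformal field theory and numerically \cite{BBEPV}.

\subsection{Outline of the proof of Theorem \ref{main}}
The deduction in Section \ref{mainproof} uses two ingredients. In Section \ref{jacobi} we show that the principal angles are exactly those of a concentration problem for polynomials with a Jacobi weight. This identity is of the same nature as the dualities between discrete and continuous ensembles in \cite{BO}. The new problem commutes with a differential operator found by Gr\"unbaum \cite{G}, and its $m$-th eigenfunction is a polynomial with $m-1$ zeros to the left of the cut.

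In Section \ref{asymptotics} we follow this polynomial along the vertical ray that starts at the cut. The differential equation has no turning points there, and a single Kummer approximation is valid on the whole ray. The variation of the argument counts the zeros and yields the quantization rule. A second integral along the ray yields the principal angle.

\subsection{Extensions of Theorem \ref{main}}
For a unit vector $u\in\RR^3$ write $J_u=u_1J_x+u_2J_y+u_3J_z$. Take unit vectors $u,v$ and integers $1\le k,l<n$, and put
\[ a=1-\frac{2k}n,\qquad b=1-\frac{2l}n,\qquad c=u\cdot v. \]
The projections
\[ P=\one_{(an/2,\infty)}(J_u),\qquad Q=\one_{(bn/2,\infty)}(J_v) \]
have ranks $k,l$. They correspond to the caps $\{x\cdot u>a\}$ and $\{x\cdot v>b\}$ in $S^2$. Let $\Ar$ be the area of the intersection of the caps, divided by $4\pi$. The boundary circles cross transversally exactly when
\[ \Delta=1-a^2-b^2-c^2+2abc \]
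is positive. In that case define
\[ \kappa=\frac{2\Delta^{3/2}}{(1-c^2)\sqrt{(1-a^2)(1-b^2)}},\qquad
\Theta(t)=t\log(\kappa n)-\arg\Gamma\left(\tfrac12+it\right). \]
Let $\lambda_1\ge\dots\ge\lambda_k$ be the eigenvalues of $PQP$ on $\Ran P$.

\begin{theorem}\label{caps}
Fix $\delta,M>0$. The following holds for large $n$, uniformly over all data with $\Delta\ge\delta$. Every integer $m$ with $|m-n\Ar|\le M\log n$ lies in $[1,k]$, and $\lambda_m=(1+e^{2\pi\tau_m})^{-1}$, where $\tau_m=O(1)$ and
\begin{equation}\label{rule}
\Theta(\tau_m)=\pi\left(m-\tfrac12-n\Ar\right)+O\left(\frac{\log n}n\right).
\end{equation}
If $d=\dist(n\Ar,\ZZ+\frac12)$ and $\tau_*\in[0,1]$ solves $\Theta(\tau_*)=\pi d$, then
\begin{equation}\label{capnorm}
\|[P,Q]\|=\frac1{2\cosh\pi\tau_*}+O\left(\frac1{n\log n}\right)
=\frac12-\frac{\pi^4d^2}{4\log^2(4e^\gamma\kappa n)}+O\left(\frac1{\log^4n}\right).
\end{equation}
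\end{theorem}

Next let $(\mathcal M,\Omega)$ be a closed symplectic manifold of any dimension. By a \emph{quantization} we mean a family of linear maps $T_\hbar$ from $C^\infty(\mathcal M,\RR)$ to the self-adjoint operators on finite-dimensional Hilbert spaces, such that $T_\hbar(1)=1$ and, for fixed $f,g$ and $\hbar\to0$,
\begin{enumerate}
\item[(Q1)] $\|f\|_\infty-O(\hbar)\le\|T_\hbar(f)\|\le\|f\|_\infty$,
\item[(Q2)] $\frac i\hbar[T_\hbar(f),T_\hbar(g)]=T_\hbar(\{f,g\})+O(\hbar)$,
\item[(Q3)] $T_\hbar(f)^2=T_\hbar(f^2)+O(\hbar)$.
\end{enumerate}
Operator errors are measured in norm. Berezin--Toeplitz quantization has these properties \cite{BMS}; they are among those assumed in \cite[Section 7]{S1}.

\begin{theorem}\label{general}
Let $A_\hbar=T_\hbar(f+\hbar f_1)+O(\hbar^2)$ and $B_\hbar=T_\hbar(g+\hbar g_1)+O(\hbar^2)$ be self-adjoint, with $f,f_1,g,g_1$ smooth. Let $I,J$ be intervals with nonempty interior, and put $P_\hbar=\one_I(A_\hbar)$, $Q_\hbar=\one_J(B_\hbar)$. Suppose that at some point $x_0\in\mathcal M$,
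\[ f(x_0)\in\partial I,\qquad g(x_0)\in\partial J,\qquad \{f,g\}(x_0)\ne0. \]
Then, for all small $\hbar$, every point of $[-1,1]$ lies within $100/|\log\hbar|$ of the spectrum of $P_\hbar-Q_\hbar$, and
\[ 0\le\frac12-\|[P_\hbar,Q_\hbar]\|\le\frac{C_0}{\log^2\hbar}, \]
where $C_0$ is an absolute constant.
\end{theorem}

No integrability or connectedness is assumed, and the level sets may be singular away from $x_0$. On a surface, the hypothesis says that two level curves are regular and transversal at $x_0$. Theorem \ref{main} shows that neither logarithmic order can be improved, and that $C_0\ge\pi^4/16$.

\section{Preliminaries on two projections and Kummer functions}
\subsection{Two projections}
Let $P,Q$ be orthogonal projections on a finite-dimensional space. By \cite{H}, the space is the orthogonal sum of the four intersections of their ranges and kernels, and of invariant planes in which the two ranges are lines at an angle $\theta\in(0,\frac\pi2)$. On such a plane $PQP$ has the nonzero eigenvalue $\cos^2\theta$, the eigenvalues of $P-Q$ are $\pm\sin\theta$, and $[P,Q]$ has norm $\sin\theta\cos\theta$. Hence
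\begin{equation}\label{halmos}
\|[P,Q]\|=\max_{\lambda\in\operatorname{spec}PQP}\sqrt{\lambda(1-\lambda)}=\max_{\mu\in\operatorname{spec}(P-Q)}|\mu|\sqrt{1-\mu^2}.
\end{equation}
Exchanging $P$ and $Q$ preserves the nonzero eigenvalues of $PQP$. Passing to $(1-P,1-Q)$ preserves those in $(0,1)$. If $P,Q$ have ranks $k,l$ in dimension $n$, it lowers the multiplicity of the eigenvalue $1$ by $k+l-n$.

\subsection{A Kummer function}
For real $t$ put $\Phi(\eta)=e^{-\eta}\,{}_1F_1(\frac12+it;1;2\eta)$. This entire function satisfies
\begin{equation}\label{kummereq}
(\eta\Phi')'=(\eta+2it)\Phi,\qquad\Phi(0)=1.
\end{equation}

\begin{lemma}\label{kummer}
The following hold on $\eta>0$, uniformly for bounded $t$.
\begin{enumerate}
\item $|\Phi(\eta)|^2\asymp e^{2\eta}/(1+\eta)$. The continuous argument with $\arg\Phi(0)=0$ satisfies $\arg\Phi(\eta)=t\log(2\eta)-\arg\Gamma(\frac12+it)+o(1)$ as $\eta\to\infty$.
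\item The function $\chi=\Phi'/\Phi-1+(\frac12-it)/\eta$ satisfies
\[ \chi'+2(1+it/\eta)\chi+\chi^2=-(\tfrac12-it)^2/\eta^2. \]
Moreover $\chi=O(\eta^{-1}(1+\eta)^{-1})$, and $\chi'=O(\eta^{-3})$ for $\eta\ge1$.
\item $\int_0^\infty\Im\big(\eta^{-1}\Phi(\eta)^{-2}\big)\,d\eta=-\frac\pi2\tanh\pi t$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{kummereq}, $\Re(\eta\Phi'\overline\Phi)'=\eta(|\Phi'|^2+|\Phi|^2)$. So $|\Phi|$ increases and has no zeros on $[0,\infty)$. In the sector $|\arg\eta|\le\frac\pi4$ we have \cite[13.7.2]{DLMF}
\[ \Phi(\eta)=\frac{e^\eta(2\eta)^{-1/2+it}}{\Gamma(\frac12+it)}\big(1+O(\eta^{-1})\big). \]
This gives (1), where the branch is fixed by continuity from $t=0$. Cauchy's estimates give the bounds in (2), and the equation for $\chi$ is \eqref{kummereq} in Riccati form.

Let $U$ be Tricomi's function and $\psi=\Gamma'/\Gamma$. The Wronskian formula and the expansion of $U$ at the origin \cite[13.2.34, 13.2.19]{DLMF} give, as $\eta\to0$,
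\[ \int_\eta^\infty\frac{d\eta'}{\eta'\Phi(\eta')^2}
=\frac{\Gamma(\frac12+it)\,U(\frac12+it,1,2\eta)}{{}_1F_1(\frac12+it;1;2\eta)}
=-\log(2\eta)-\psi(\tfrac12+it)-2\gamma+o(1). \]
Since $\Im\psi(\frac12+it)=\frac\pi2\tanh\pi t$, (3) follows.
\end{proof}

\section{The proof of Theorems \ref{main} and \ref{caps}}\label{mainproof}
\subsection{Arbitrary caps}
The quantities $\Delta$ and $\kappa$ are unchanged by exchanging $P,Q$ and by passing to $(1-P,1-Q)$. The latter operation lowers $n\Ar$ by $k+l-n$, which matches the shift in the labels of the eigenvalues. We may therefore assume that
\begin{equation}\label{reduction}
k\le l\le n-k,\qquad\text{that is,}\qquad a\ge|b|.
\end{equation}
The identity $\Delta=(1-a^2)(1-b^2)-(c-ab)^2$ and its permutations show that $1-a^2$, $1-b^2$, $1-c^2$ are at least $\delta$. In particular $\kappa\asymp1$.

Section \ref{jacobi} attaches real numbers $t_1<\dots<t_k$ to $\lambda_1,\dots,\lambda_k$. By Claims \ref{phase} and \ref{angle}, whenever $t_m$ lies in a fixed bounded interval,
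\begin{equation}\label{two}
\Theta(t_m)=\pi\left(m-\tfrac12-n\Ar\right)+O\left(\frac{\log n}n\right),\qquad
\lambda_m=\frac1{1+e^{2\pi t_m}}+O\left(\frac1n\right).
\end{equation}
Take $T=\pi M+1$. Lemma \ref{apriori} provides a constant $T'$ and indices $m_\pm$ with $\pm t_{m_\pm}\in[T,T']$. By \eqref{two}, $\pm(m_\pm-n\Ar)>M\log n$ for large $n$. So every $m$ with $|m-n\Ar|\le M\log n$ lies between $m_-$ and $m_+$, and satisfies $|t_m|\le T'$. Now \eqref{two} gives $\tau_m=t_m+O(1/n)$. Since $\Theta'=\log n+O(1)$ on bounded intervals, \eqref{rule} follows.

The $\lambda_m$ are monotone, and by \eqref{rule} they pass through $\frac12$ within the range $|m-n\Ar|\le3$. So the first maximum in \eqref{halmos} is attained in this range. As $\Theta$ is odd, \eqref{rule} gives $\min|\tau_m|=\tau_*+O(1/n)$, where $\tau_*=O(1/\log n)$. Also
\[ \sqrt{\lambda_m(1-\lambda_m)}=\frac1{2\cosh\pi\tau_m},\qquad
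\frac1{2\cosh\pi\tau}=\frac12-\frac{\pi^2\tau^2}4+O(\tau^4). \]
The derivative of the last function is $O(|\tau|)$, which proves the first equality in \eqref{capnorm}. Finally, $\psi(\frac12)=-\gamma-\log4$, so $\Theta(t)=t\log(4e^\gamma\kappa n)+O(t^3)$. Thus
\[ \tau_*=\frac{\pi d}{\log(4e^\gamma\kappa n)}+O(\log^{-4}n), \]
and the second equality follows. This proves Theorem \ref{caps}.

\subsection{Hemispheres}
For $C_n$ we have $c=0$ and $k=l=\lfloor n/2\rfloor$. If $n$ is even, then $a=b=0$, $\kappa=2$ and $n\Ar=n/4$, so $d=d_n$.

If $n$ is odd, then $a=b=1/n$ and $\kappa=2+O(n^{-2})$. The intersection of the caps is a quarter of the sphere with two half-bands removed. Each has normalized area $1/(4n)$, and their overlap has area $O(n^{-2})$. Hence $n\Ar=\frac n4-\frac12+O(1/n)$ and $d=\frac14+O(1/n)$.

In both cases $\tau_*=\tau(n)+O(1/(n\log n))$, so \eqref{capnorm} gives Theorem \ref{main}.

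The defining equation shows that $\tau(4n+3)-\tau(4n+1)=O(1/(n\log^2n))$. So the numerator in Conclusion \ref{mod4} is $O(1/(n\log n))$. Each denominator is asymptotic to a positive multiple of $\log^{-2}n$, and the conclusion follows.

\section{Principal angles and Jacobi weights}\label{jacobi}
In this section and the next we assume \eqref{reduction} and $\Delta>0$. Put
\[ \alpha=l-k,\qquad\beta=n-l-k,\qquad w(x)=(1-x)^\alpha(1+x)^\beta. \]
Let $\PP$ be the space of polynomials of degree less than $k$, with the inner product $\langle p,r\rangle=\int_{-1}^1p\bar rw\,dx$. Define $\GG$ on $\PP$ by
\[ \langle\GG p,r\rangle=\int_{-1}^cp\bar rw\,dx. \]
It is self-adjoint, and its eigenvalues lie in $(0,1)$.

\subsection{An exact reduction}
\begin{lemma}
The eigenvalues of $\GG$ are $\lambda_1,\dots,\lambda_k$.
\end{lemma}

\begin{proof}
Realize the representation on polynomials of degree at most $n-1$, regarding a polynomial of degree $n-1-r$ as having a zero of order $r$ at $\infty$. Under a suitable stereographic identification, the eigenvector of $J_u$ with eigenvalue $\frac{n-1}2-r$ vanishes to order $n-1-r$ at $u$ and to order $r$ at $-u$. Indeed, for $J_z$ the eigenvectors are monomials, and the general case follows by rotation.

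A M\"obius change of coordinate induces a linear automorphism which respects orders of vanishing. Conjugation by it does not change the eigenvalues of $PQ$ on $\Ran P$. If $c=\cos\theta$, the points $u,-u,v,-v$ may be placed at $\infty,0,\cot\frac\theta2,-\tan\frac\theta2$. The map $z\mapsto c-z\sin\theta$ moves them to $\infty,c,-1,1$. Then $\Ran P=\PP$, while $\ker P$, $\Ran Q$ and $\ker Q$ consist of the polynomials divisible by $(z-c)^k$, $(z+1)^{n-l}$ and $(z-1)^l$ respectively.

For $p\in\PP$ define
\[ h(z)=\int_{-1}^z(z-x)^{k-1}p(x)w(x)\,dx,\qquad S_\zeta p(z)=\int_{-1}^\zeta(z-x)^{k-1}p(x)w(x)\,dx. \]
Then $S_\zeta p\in\PP$ and $\deg h\le n-1$. The polynomial $h$ vanishes to order at least $k+\beta=n-l$ at $-1$, and $h-S_1p$ vanishes to order at least $k+\alpha=l$ at $1$. Hence $QS_1p=h$. Also $h-S_cp$ vanishes to order at least $k$ at $c$, so $Ph=S_cp$. Thus $PQS_1=S_c=S_1\GG$. The polynomials $x\mapsto(z-x)^{k-1}$ span $\PP$, so $S_1$ is invertible on $\PP$.
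\end{proof}

\subsection{The commuting operator}
Put $\sigma(x)=(1-x^2)(x-c)w(x)$ and, following \cite{G},
\[ \LL p=w^{-1}(\sigma p')'+(k-1)(n-k+1)(x-c)p. \]
The first term sends $x^r$ to a polynomial with leading term $-r(r+2+n-2k)x^{r+1}$. So $\LL$ preserves $\PP$. Since $\sigma$ vanishes at $-1,c,1$, the operator $\LL$ is symmetric for the weight $w$ on both $[-1,1]$ and $[-1,c]$. It therefore commutes with $\GG$.

With $R=n/2$, we parametrize the equation $\LL p=Ep$ by the real number $t$ defined by
\begin{equation}\label{Et}
E=n\sqrt\Delta\,t+c-R(b-ac).
\end{equation}
The point $c$ is a regular singular point with exponents $0,0$. So the solutions analytic at $c$ are the multiples of one solution $p(\cdot;t)$, normalized by $p(c;t)=1$. In particular $\LL$ has $k$ simple eigenvalues on $\PP$. Denote their parameters by $t_1<\dots<t_k$, and put $p_m=p(\cdot;t_m)$. Each $p_m$ is an eigenvector of $\GG$.

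For solutions $p,\tilde p$ with parameters $E,\tilde E$ we have
\[ \big(\sigma(p'\tilde p-p\tilde p')\big)'=(E-\tilde E)wp\tilde p. \]
Sturm's argument then gives the following comparison principle. Let $t<\tilde t$, and consider the set formed by $c$ and the zeros of $p(\cdot;t)$ in $(-1,c)$. Between any two consecutive points of this set lies a zero of $p(\cdot;\tilde t)$. If both solutions are polynomials, the point $-1$ may be added to the set. On $(c,1)$ the same holds with $t,\tilde t$ exchanged.

\begin{conclusion}\label{zeros}
The polynomial $p_m$ has degree $k-1$. It has $m-1$ simple zeros in $(-1,c)$ and $k-m$ simple zeros in $(c,1)$. Moreover $\GG p_m=\lambda_mp_m$.
\end{conclusion}

\begin{proof}
By comparison, $p_m$ has at least $m-1$ distinct zeros on the left and at least $k-m$ on the right. Its degree is at most $k-1$, so these are all its zeros. (This is a case of the Heine--Stieltjes theorem.)

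Let $\GG p_m=\lambda p_m$ and $w_\lambda=(\one_{x<c}-\lambda)w$. Then
\begin{equation}\label{orth}
\int_{-1}^1rp_mw_\lambda\,dx=0\qquad(r\in\PP).
\end{equation}
Let $x_i$ be the zeros of $p_m$, and $\ell_i$ the corresponding Lagrange polynomials. Division by $p_m$ gives a quadrature formula $\int rw_\lambda=\sum_i\varpi_ir(x_i)$, valid for $\deg r\le2k-2$. Apply it to $r=(c-x)\ell_i^2$. Since $(c-x)w_\lambda>0$ almost everywhere, $\varpi_i$ has the sign of $c-x_i$. Thus the form
\[ \langle(\GG-\lambda)r,r\rangle=\sum_i\varpi_i|r(x_i)|^2 \]
has $m-1$ positive and $k-m$ negative squares. Hence $\lambda=\lambda_m$.
\end{proof}

\subsection{An integral formula for $\lambda_m$}
For $s>0$ and $x=c+is$, define $y(s)$ by continuity from
\begin{equation}\label{ydef}
y(s)^2=s\,\frac{(1-x^2)w(x)p_m(x)^2}{(1-c^2)w(c)},\qquad y(s)\sim\sqrt s\quad(s\to0).
\end{equation}

\begin{lemma}\label{exact}
We have
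\begin{align}
\lim_{s\to\infty}\arg y(s)&=\pi\left(m-\tfrac12\right)-\frac{\pi R}2(1-a-b),\label{argy}\\
\int_0^\infty\Im\big(y(s)^{-2}\big)\,ds&=\pi\left(\lambda_m-\tfrac12\right).\label{lamy}
\end{align}
\end{lemma}

\begin{proof}
For real $x_0\neq c$, the argument of $(x-x_0)/(c-x_0)$ tends to $\frac\pi2$ if $x_0<c$, and to $-\frac\pi2$ if $x_0>c$. By Conclusion \ref{zeros}, the limit in \eqref{argy} is $\frac\pi2\big(\frac{\beta-\alpha}2+2m-1-k\big)$. Now use $\beta-\alpha=2Rb$ and $k=R(1-a)$.

Write $p=p_m$, $\lambda=\lambda_m$, and consider
\[ F(z)=\frac1{w(z)p(z)}\int_{-1}^1\frac{p(x)w_\lambda(x)}{x-z}\,dx. \]
By \eqref{orth} the integral is $O(z^{-k-1})$, so $F=O(z^{-n})$ at infinity. In the upper half-plane,
\[ F(z)=\log(z-c)-(1-\lambda)\log(z+1)-\lambda\log(z-1)+\frac{q(z)}{w(z)p(z)} \]
for a real polynomial $q$. It follows that $\sigma p^2F'$ is a polynomial. Since $\sigma p^2$ has degree $n+1$ and $F'=O(z^{-n-1})$, it is constant. Its value at $c$ is $(1-c^2)w(c)$. Thus $\frac d{ds}F(c+is)=y(s)^{-2}$. Finally, $\Im F(c+is)$ tends to $\frac\pi2-\pi\lambda$ as $s\to0$, and to $0$ as $s\to\infty$.
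\end{proof}

\section{Asymptotics along a vertical ray}\label{asymptotics}
Throughout this section $\Delta\ge\delta$, the parameter $t$ is bounded, and $n$ is large. Implied constants depend only on $\delta$ and the bound for $t$.

\subsection{The normal form}
We have $(k-1)(n-k+1)=R^2-(Ra+1)^2$ and
\[ \frac{\sigma'}\sigma=\frac1{x-c}+\frac{2R(b-ax)-2x}{1-x^2}. \]
The substitution $y=\sigma^{1/2}p$ turns $\LL p=Ep$ into $y_{xx}+Vy=0$, where
\[ V=\frac{R^2-(Ra+1)^2-E/(x-c)}{1-x^2}-\frac12\Big(\frac{\sigma'}\sigma\Big)'-\frac14\Big(\frac{\sigma'}\sigma\Big)^2. \]
Expanding and using \eqref{Et}, we obtain
\begin{equation}\label{V}
V=\frac{R^2D(x)+1}{(1-x^2)^2}-\frac{2R\sqrt\Delta\,t}{(1-x^2)(x-c)}+\frac1{4(x-c)^2},
\end{equation}
with $D(x)=1-a^2-b^2+2abx-x^2$. Note that $D(c)=\Delta$. The roots $x_\pm=ab\pm\sqrt{(1-a^2)(1-b^2)}$ of $D$ satisfy $-1\le x_-<c<x_+\le1$. Put
\[ \omega(x)=\frac{\sqrt{D(x)}}{1-x^2},\qquad\nu=R\,\omega(c)\asymp n, \]
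using the branch in the upper half-plane that is positive on $(x_-,x_+)$.

\begin{lemma}\label{omega}
On the ray $x=c+is$, $s\geq0$, we have $\Re\omega\asymp|\omega|\asymp(1+s)^{-1}$. Moreover
\begin{gather}
\int_0^\infty\Im\omega(c+is)\,ds=2\pi\Ar-\frac\pi2(1-a-b),\label{area}\\
\Re\int_0^S\left(\sqrt{\Delta/D}-1\right)\frac{ds}s=\log\frac{2\Delta}{S\sqrt{(1-a^2)(1-b^2)}}+o(1)\qquad(S\to\infty).\label{logint}
\end{gather}
\end{lemma}

\begin{proof}
Let $\phi_\pm=\arctan(s/|x_\pm-c|)$ and $\phi_\pm'=\arctan(s/|{\pm1}-c|)$, so that $0\le\phi'_\pm\le\phi_\pm<\frac\pi2$. Then
\[ \arg\omega=(\phi_+'-\tfrac12\phi_+)-(\phi_-'-\tfrac12\phi_-)\in\left(-\tfrac\pi2,\tfrac\pi2\right). \]
Also $s\omega\to1$ as $s\to\infty$, uniformly in the parameters. The first assertion follows by compactness of the parameter set.

Keep $a,b$ fixed and let $c=\cos\theta$ vary. Since $a+b\ge0$, the caps become disjoint as $c\downarrow x_-$. Rotate $v$ away from $u$ about the unit vector $e$ perpendicular to both. The area of the intersection changes by the flux of the rotation field through the arc of the second circle inside the first cap. This field has stream function $x\cdot e$ on $S^2$. At the endpoints of the arc, $\det(u,v,x)^2=\Delta$, so $x\cdot e=\pm\sqrt\Delta/\sin\theta$. Therefore $4\pi\,d\Ar/d\theta=-2\sqrt\Delta/\sin\theta$, which gives
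\[ 2\pi\Ar=\int_{x_-}^c\omega(x)\,dx. \]
Now integrate $\omega$ around the quadrant $\{\Re x<c,\ \Im x>0\}$. The function $\omega$ is purely imaginary on $(-\infty,x_-)$, and it is $i/x+O(x^{-2})$ at infinity. At $-1$ it has a simple pole with residue $i(a+b)/2$, or an integrable singularity if $a+b=0$. The real part of Cauchy's theorem reads
\[ 2\pi\Ar+\frac\pi2(a+b)-\int_0^\infty\Im\omega(c+is)\,ds-\frac\pi2=0, \]
which is \eqref{area}.

On the ray, $D=\Delta+Bs+s^2$ with $B=2i(ab-c)$. A primitive of $s^{-1}\sqrt{\Delta/D}$ is $\log s-\log(2\Delta+Bs+2\sqrt{\Delta D})$. Since $|B+2\sqrt\Delta|^2=4(1-a^2)(1-b^2)$, we get \eqref{logint}.
\end{proof}

\subsection{A uniform approximation}
Let $t=t_m$. In this subsection all functions are evaluated at $x=c+is$, and primes denote derivatives in $s$. The function \eqref{ydef} satisfies $y''=Vy$, where
\[ V=R^2\omega^2+\frac{2iRt\sqrt\Delta}{s(1-x^2)}-\frac1{4s^2}+\frac1{(1-x^2)^2}. \]
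Define
\[ \rho=\frac{it}s\sqrt{\frac\Delta D}-\frac{\omega'}{2\omega},\qquad\mu=R\omega+\rho,\qquad\mu_0=\nu+\frac{it}s, \]
\[ \phi(s)=\int_0^s(\mu-\mu_0),\qquad\tilde y(s)=\sqrt s\,\Phi(\nu s)e^{\phi(s)}. \]
For $s\le1$ the function $\rho-it/s$ is bounded together with its derivative, and $\mu-\mu_0=O(1+ns)$. Lemmas \ref{kummer} and \ref{omega} give
\begin{equation}\label{size}
|\tilde y(s)|^2\asymp\frac{s(1+s)}{1+ns}\exp\left(n\int_0^s\Re\omega\right).
\end{equation}
We estimate the error by the usual Volterra method \cite{O}.

\begin{lemma}\label{approx}
The quotient $h=y/\tilde y$ satisfies $h=1+O(\log n/n)$ on $(0,\infty)$, and $h=1+O(s)$ on $(0,1]$.
\end{lemma}

\begin{proof}
With $\varepsilon(s)=\nu\chi(\nu s)$ we have $\tilde y'/\tilde y=\mu+\varepsilon$. The terms of order $R^2$ and $R$ cancel in
\[ r_1:=\mu'+\mu^2-V=\rho'+\rho^2+\frac1{4s^2}-\frac1{(1-x^2)^2}. \]
By Lemma \ref{kummer}(2), the residual $r=\tilde y''/\tilde y-V$ has the two expressions
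\[ r=r_1+\varepsilon'+2\mu\varepsilon+\varepsilon^2=r_1-\frac{(\frac12-it)^2}{s^2}+2(\mu-\mu_0)\varepsilon. \]
For $s\le1$ we have $r_1=(\frac12-it)^2s^{-2}+O(s^{-1})$ and $\varepsilon=O(s^{-1}(1+ns)^{-1})$. The second expression gives $r=O(s^{-1})$. For $s\ge1$ we have $\rho=\frac1{2s}+O(s^{-2})$ and $\rho'=-\frac1{2s^2}+O(s^{-3})$, so $r_1=O(s^{-3})$. There also $\mu=O(n/s)$, $\varepsilon=O(n^{-1}s^{-2})$ and $\varepsilon'=O(n^{-1}s^{-3})$. The first expression gives $r=O(s^{-3})$. Altogether,
\[ r=O\big(s^{-1}(1+s)^{-2}\big). \]

The function $h$ is smooth at $0$, with $h(0)=1$, and $(\tilde y^2h')'=-r\tilde y^2h$. Hence
\begin{equation}\label{volterra}
h'(s_2)=-\int_0^{s_2}\frac{\tilde y(s_1)^2}{\tilde y(s_2)^2}\,r(s_1)h(s_1)\,ds_1.
\end{equation}
By \eqref{size} there is $c_0>0$ such that, for $s_1\le s_2$,
\begin{equation}\label{ratio}
\left|\frac{\tilde y(s_1)}{\tilde y(s_2)}\right|^2\le\frac{Cs_1}{1+ns_1}\left(\frac1{s_2}+n\right)\left(\frac{1+s_1}{1+s_2}\right)^{c_0n}.
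\end{equation}
Integrate \eqref{volterra} in $s_2$ and exchange the integrals, splitting the $s_2$-integral at $\max(s_1,1/n)$. This gives
\[ |h(s)-1|\le\int_0^sK(s_1)|h(s_1)|\,ds_1,\qquad K(s)=C\,\frac{1+s+\log_+\frac1{ns}}{(1+ns)(1+s)^2}. \]
Since $\int_0^\infty K=O(\log n/n)$, Gronwall's inequality proves the first assertion. For $s_2\le1$, \eqref{volterra} and \eqref{ratio} now give
\[ |h'(s_2)|\le C\left(s_2^{-1}+n\right)\min\left(s_2,n^{-1}\right)\le2C, \]
which proves the second.
\end{proof}

\begin{claim}\label{phase}
If $t_m$ is bounded, then $\Theta(t_m)=\pi(m-\frac12-n\Ar)+O(\log n/n)$.
\end{claim}

\begin{proof}
As $S\to\infty$ we have $\arg\omega(c+iS)\to0$, and by Lemma \ref{kummer}(1),
\[ \arg\tilde y(S)=t\log(2\nu S)-\arg\Gamma(\tfrac12+it)+R\int_0^S\Im\omega+t\,\Re\int_0^S\Big(\sqrt{\Delta/D}-1\Big)\frac{ds}s+o(1). \]
Here $2\nu=n\sqrt\Delta/(1-c^2)$. By \eqref{area} and \eqref{logint}, the limit is
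\[ \Theta(t)+\pi n\Ar-\frac{\pi R}2(1-a-b). \]
By Lemma \ref{approx} it differs from \eqref{argy} by $O(\log n/n)$.
\end{proof}

\begin{claim}\label{angle}
If $t_m$ is bounded, then $\lambda_m=(1+e^{2\pi t_m})^{-1}+O(1/n)$.
\end{claim}

\begin{proof}
For $s\le n^{-1/2}$ we have $\phi=O(s+ns^2)$ and $h=1+O(s)$. Hence
\[ \left|y^{-2}-s^{-1}\Phi(\nu s)^{-2}\right|\le C(1+ns)|\Phi(\nu s)|^{-2}. \]
The right side has integral $O(1/n)$. By \eqref{size} and Lemma \ref{kummer}(1), the integrals of $|y|^{-2}$ and of $s^{-1}|\Phi(\nu s)|^{-2}$ over $s\ge n^{-1/2}$ are $O(e^{-c_1\sqrt n})$ for some $c_1>0$. So \eqref{lamy} and Lemma \ref{kummer}(3) give $\lambda_m-\frac12=-\frac12\tanh\pi t_m+O(1/n)$.
\end{proof}

\subsection{Existence of bounded parameters}
\begin{lemma}\label{apriori}
For every $T\ge1$ there is $T'=T'(T)$ such that, for large $n$, each of $[T,T']$ and $[-T',-T]$ contains one of the $t_m$.
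\end{lemma}

\begin{proof}
In the real variable $\xi=\nu(x-c)$, the normal form \eqref{V} becomes
\[ y_{\xi\xi}+\left(1-\frac{2t}\xi+\frac1{4\xi^2}+O(1/n)\right)y=0, \]
uniformly on compact subsets of $\{\xi\neq0\}$. For $t=T$ the coefficient exceeds $\frac14$ on $[4T,4T+7]$. So $p(\cdot;T)$ has a zero in $(c,1)$. As $p_k$ has none there, comparison gives $t_k>T$. Let $m$ be the least index with $t_m>T$.

Let $N(t)$ be the number of zeros of $p(\cdot;t)$ in $(-1,c)$. It is nondecreasing, so $N(T)\ge m-2$. On $-2\le\xi\le-1$ the solution $p(\cdot;T)$ has at most $C_T$ zeros, with $C_T$ depending only on $T$. The solution $p(\cdot;T')$ has at least $\sqrt{T'}/\pi-1$ zeros there. The zeros of $p(\cdot;T)$ in $(-1,c)$, together with $c$, bound $N(T)$ intervals. Each contains a zero of $p(\cdot;T')$, and at most $C_T+1$ of them meet $-2\le\xi\le-1$. Hence
\[ N(T')\ge N(T)-C_T-2+\sqrt{T'}/\pi\ge m \]
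if $T'$ is large enough in terms of $T$. Since $N(t_m)=m-1$, we get $t_m<T'$. The substitution $(x,b,c,t)\mapsto(-x,-b,-c,-t)$ preserves \eqref{V} and gives the other interval.
\end{proof}

\section{Proof of Theorem \ref{general}}
We derive the theorem from a statement about matrices which nearly satisfy the canonical commutation relation.

\begin{claim}\label{abstract}
Let $X,Y,Z$ be self-adjoint operators on a finite-dimensional Hilbert space $\mathcal H$, with $[X,Y]=i(1+\epsilon Z)$ and $\epsilon>0$. Suppose that $\|\epsilon Z\|$, $\|[X,Z]\|$, $\|[Y,Z]\|$ and the least eigenvalue of $X^2+Y^2+Z^2$ are all at most $K$. Let $I,J\subset[0,\infty)$ be intervals containing $(0,\epsilon^{-1/2})$, and put $P=\one_I(X)$, $Q=\one_J(Y)$. If $\epsilon<\epsilon_0(K)$, then every point of $[-1,1]$ lies within $50/|\log\epsilon|$ of the spectrum of $P-Q$.
\end{claim}

In the next three subsections, constants depend only on $K$. On $L^2(\RR)$ let $x$ and $\xi=-i\partial_x$ be position and momentum, and put
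\[ P_0=\one_{(0,\infty)}(x),\qquad Q_0=\one_{(0,\infty)}(\xi),\qquad\|F\|_*=\sum_{r+r'\le2}\|x^r\xi^{r'}F\|. \]

\subsection{An approximate intertwiner}
\begin{lemma}\label{intertwine}
There is an isometry $U:L^2(\RR)\to L^2(\RR)\otimes\mathcal H$ such that, for Schwartz functions $F$,
\[ \|(XU-Ux)F\|+\|(YU-U\xi)F\|\le C\epsilon\|F\|_*. \]
Here $X,Y$ act on the second factor.
\end{lemma}

\begin{proof}
Let $\psi$ be a unit eigenvector of $N=X^2+Y^2+Z^2$ for its least eigenvalue, and let $L,L'$ range over $X,Y,Z$. Then $\|L\psi\|\le C$ and $\|[L,L']\|\le C$. Expanding $[N,L']=\sum_L(L[L,L']+[L,L']L)$, we find
\[ \sum_L\|LL'\psi\|^2=\langle L'N\psi,L'\psi\rangle+\langle[N,L']\psi,L'\psi\rangle\le C+C\sum_L\|LL'\psi\|. \]
Thus $\|LL'\psi\|\le C$.

We rotate the pair $(x,\xi)$ into $(X,Y)$, as a beam splitter exchanges two modes. Put
\[ G=xY-\xi X,\qquad\Psi_\theta=e^{-i\theta G}(F\otimes\psi),\qquad UF=\Psi_{\pi/2}. \]
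In the Hermite basis, $G$ changes the index $r$ by $\pm1$, with coefficients $O(\sqrt r)$ for fixed $X,Y$. So it is essentially self-adjoint on Schwartz functions. Its group preserves them, because $[G,(x^2+\xi^2)^j]$ is bounded relative to $(x^2+\xi^2)^j$ for every $j$.

With $W=1+\epsilon Z$, we have
\begin{gather*}
i[G,x]=-X,\qquad i[G,\xi]=-Y,\qquad i[G,X]=Wx,\qquad i[G,Y]=W\xi,\\
[G,Z]=[Y,Z]x-[X,Z]\xi.
\end{gather*}
Consider the finite list consisting of $1$, the five operators $x,\xi,X,Y,Z$, and all products $LL'$ of two of these with $L'\ne Z$. For each $O$ in the list, $[G,O]$ is a sum of members of the list multiplied on the left by operators of norm at most $C$. Indeed, in $[G,LL']=[G,L]L'+L[G,L']$ the only terms that need reordering are $LWx$ and $LW\xi$, and $[L,W]=\epsilon[L,Z]$ is bounded. Since
\[ \frac d{d\theta}\,e^{i\theta G}O\Psi_\theta=e^{i\theta G}\,i[G,O]\Psi_\theta, \]
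Gronwall's inequality gives $\|O\Psi_\theta\|\le C\|F\|_*$ for all $O$ in the list and $0\le\theta\le\frac\pi2$. Finally,
\[ \frac d{d\theta}\,e^{i\theta G}(x\cos\theta+X\sin\theta)\Psi_\theta=\epsilon\sin\theta\;e^{i\theta G}Zx\Psi_\theta. \]
Integration over $[0,\frac\pi2]$ proves the estimate for $X$. The same computation with $\xi\cos\theta+Y\sin\theta$ proves the estimate for $Y$.
\end{proof}

\subsection{Passing to spectral projections}
\begin{lemma}\label{sharp}
$\|(PU-UP_0)F\|+\|(QU-UQ_0)F\|\le C\epsilon^{1/7}\|F\|_*$.
\end{lemma}

\begin{proof}
We have $\|e^{isx}F\|_*\le C(1+s^2)\|F\|_*$ and
\[ e^{isX}U-Ue^{isx}=i\int_0^se^{i(s-s')X}(XU-Ux)e^{is'x}\,ds'. \]
So Fourier inversion gives, for $\varphi\in C_c^\infty(\RR)$,
\begin{equation}\label{duhamel}
\|(\varphi(X)U-U\varphi(x))F\|\le C\epsilon\|F\|_*\int|\hat\varphi(s)|(|s|+|s|^3)\,ds.
\end{equation}
Fix a smooth nondecreasing function $\zeta$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put $\varrho=\epsilon^{2/7}$ and
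\[ \varphi_\pm(x)=\zeta(\pm x/\varrho)-\zeta(\pm\varrho x). \]
For these functions the integral in \eqref{duhamel} is $O(\varrho^{-3})$. For small $\epsilon$ we have $P\varphi_+(X)=\varphi_+(X)$ and $P\varphi_-(X)=0$.

The function $1-\varphi_+-\varphi_-$ is supported where $|x|\le2\varrho$ or $|x|\ge1/\varrho$. As $\|F\|_\infty+\|xF\|\le C\|F\|_*$, we get $\|(1-\varphi_+-\varphi_-)F\|\le C\varrho^{1/2}\|F\|_*$. Therefore, up to errors of norm $O\big((\epsilon\varrho^{-3}+\varrho^{1/2})\|F\|_*\big)=O(\epsilon^{1/7}\|F\|_*)$,
\[ PUF\approx PU(\varphi_++\varphi_-)F\approx\varphi_+(X)UF\approx U\varphi_+F\approx UP_0F. \]
The proof for $Q$ is the same, with $\xi$ in place of $x$.
\end{proof}

\subsection{Quasimodes}
Write $L^2(\RR)=L^2(0,\infty)\otimes\mathbb C^2$, and expand in the Mellin modes $|x|^{-1/2+it}$. The operator $Q_0-\frac12$ has the principal value kernel $i/(2\pi(x-x'))$. For $0<\Re z<1$,
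\[ \mathrm{p.v.}\int_0^\infty\frac{s^{z-1}}{1-s}\,ds=\pi\cot\pi z,\qquad\int_0^\infty\frac{s^{z-1}}{1+s}\,ds=\frac\pi{\sin\pi z}. \]
Hence $P_0-Q_0$ becomes multiplication by
\[ \Sigma(t)=\frac12\begin{pmatrix}1-\tanh\pi t&-i\sech\pi t\\ i\sech\pi t&\tanh\pi t-1\end{pmatrix}. \]
This matrix has eigenvalues $\pm(1+e^{2\pi t})^{-1/2}$, and $\|\Sigma'(t)\|\le\frac\pi2$.

Let $\ell=|\log\epsilon|/15$ and $|t|\le\ell$. Take a unit eigenvector $(v_+,v_-)$ of $\Sigma(t)$, with eigenvalue $\mu$. Fix $\vartheta\in C_c^\infty(-1,1)$ with $\|\vartheta\|=1$ and $\|\vartheta'\|\le2$, and put
\[ F(\pm x)=v_\pm\,\ell^{-1/2}x^{-1/2+it}\,\vartheta(\ell^{-1}\log x)\qquad(x>0). \]
Then $\|F\|=1$ and $\|F\|_*\le C\ell^2e^{2\ell}$. Plancherel's theorem gives
\[ \|(P_0-Q_0-\mu)F\|\le\frac\pi2\cdot\frac{\|\vartheta'\|}\ell\le\frac\pi\ell. \]
By Lemma \ref{sharp}, the unit vector $UF$ satisfies
\[ \|(P-Q-\mu)UF\|\le\frac{15\pi}{|\log\epsilon|}+C\ell^2\epsilon^{1/105}. \]
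The operator $P-Q$ has the same spectrum on $L^2(\RR)\otimes\mathcal H$ as on $\mathcal H$. The available values of $\mu$ come within $e^{-\pi\ell}$ of every point of $[-1,1]$. Since $15\pi<50$, Claim \ref{abstract} follows.

\subsection{Application to quantization}
After adding constants and changing signs, we may assume that $f(x_0)=g(x_0)=0$ is the left endpoint of both $I$ and $J$. After exchanging the two operators if necessary, and multiplying one of them by a positive constant, we may assume that $\{f,g\}(x_0)=-1$.

Put $\epsilon=\sqrt\hbar$, $X=A_\hbar/\epsilon$ and $Y=B_\hbar/\epsilon$, and define $Z$ by $[X,Y]=i(1+\epsilon Z)$. By (Q2),
\[ Z=\epsilon^{-1}T_\hbar(q)+O(\epsilon),\qquad q=-\{f,g\}-1. \]
So $\epsilon Z$ is bounded. By (Q2) again, $[X,Z]$ and $[Y,Z]$ are bounded. By (Q3),
\[ X^2+Y^2+Z^2=\hbar^{-1}T_\hbar(H)+O(1),\qquad H=f^2+g^2+q^2. \]
The function $H$ is nonnegative and vanishes at $x_0$. Let $H_1=\max H$. By (Q1), the operator $H_1-T_\hbar(H)$ is nonnegative and has norm $H_1-O(\hbar)$. So the least eigenvalue of $T_\hbar(H)$ is $O(\hbar)$.

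Claim \ref{abstract} now applies with the intervals $I/\epsilon$ and $J/\epsilon$, and gives the statement on the spectrum of $P_\hbar-Q_\hbar$. The function $\mu\sqrt{1-\mu^2}$ has a smooth maximum, equal to $\frac12$, at $\mu=1/\sqrt2$. So \eqref{halmos} gives the bound for the commutator, and Theorem \ref{general} is proved.

\section{Discussion and remaining questions}
The numerical regression in \cite{S1} pointed to a rate no faster than $n^{-1/4}$. Theorem \ref{main} accounts for this. On a log-log plot the leading term has slope $-2/\log(8e^\gamma n)$, which is close to $-\frac14$ when $n$ is near $200$. Theorem \ref{caps} also identifies the source of the period $4$: the relevant quantity is $n\Ar$ modulo $1$, and two orthogonal hemispheres have $\Ar=\frac14$. For orthogonal axes and a common threshold $a$, the theorem covers the whole transversal range $|a|<1/\sqrt2$.

Claim \ref{abstract} also gives a rate for the finite Heisenberg groups of \cite{S1}. On $\ell^2(\ZZ/n\ZZ)$ let $g_1$ be the shift $F(x)\mapsto F(x+1)$, and let $g_2$ be multiplication by $e^{2\pi ix/n}$. Take $\epsilon^2=2\pi/n$, $X=\Re g_2/\epsilon$ and $Y=\Re g_1/\epsilon$. Then $[X,Y]=i\,\Im g_2\,\Im g_1+O(\epsilon^2)$, so the three norm hypotheses hold. The normalized vector $\psi$ proportional to $i^x\vartheta((x-n/4)/\sqrt n)$ satisfies $\|(g_j-i)\psi\|=O(\epsilon)$ for $j=1,2$, which gives the fourth. So the commutator of the positive spectral projections of $\Re g_1$ and $\Re g_2$ has norm $\frac12-O(\log^{-2}n)$.

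Transversality in the conjecture of \cite{S1} has to refer to the differentials $df,dg$, as it does in Theorem \ref{general}. It is not enough that the boundaries be transversal as curves. For example, let $f\ge0$ be a smooth function on $S^2$ which is positive exactly on an open hemisphere. Its Berezin--Toeplitz operator is positive definite, so $\one_{(0,\infty)}(T_\hbar(f))$ is the identity and commutes with everything.

Two questions are not settled here. Theorem \ref{general} has the optimal order, but our value of $C_0$ is far from the lower bound $\pi^4/16$, and we do not know the best constant. We also do not prove an analogue of \eqref{rule} on a general surface. When two regular closed level curves cross transversally at exactly two points, we expect such a rule to hold, with the fractional part of $\operatorname{Tr}(P_\hbar Q_\hbar)$ in place of that of $n\Ar$.

\end{document}
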